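# Every equational structure on nominal sets lifts uniquely to the slices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayeh, Fu and Selinger proved that every monoidal (closed) structure on nominal sets induces one on each slice. We prove that every structure given by functors, natural transformations and equations lifts, that the lifts are stable under separated base change, and that this stability determines them uniquely. For monoidal closed structures we determine exactly when ordinary pullback preserves the lift. Among oligomorphic atom symmetries without algebraicity, all structure lifts precisely for pure names of finitely many sorts. We also construct a proper class of symmetric monoidal closed structures on nominal sets.

## 1. Previous results and new results

Let Nom be the category of nominal sets over a countably infinite set 𝔸 of atoms. We call a monoidal structure *closed* if every functor −⊗B has a right adjoint. Symmetry is not assumed.

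There are two previous results on non-cartesian structure in the slices of Nom that we build on.

* Bayeh, Fu and Selinger [1] lift every monoidal (closed) structure on Nom to each slice Nom/X, and show that the lift is independent of their auxiliary choices. They do not treat change of base. They leave open whether all structures given by functors, natural transformations and equations lift, and ask which other categories admit such lifting.
* Walker [2] treats the separated product, with change of base. For f: Y→X and p: A→X, the *separated base change* is

  ∇_f A = {(y,a) : f(y)=p(a), supp y ∩ supp a ⊆ supp f(y)},

  an object over Y. He shows that these functors have right adjoints and make the slices, with their separated products, an indexed monoidal category. The comparison ∇_{f′}∇_f ≅ ∇_{ff′} is (z,(y,a)) ↦ (z,a).

Our main theorem extends both results to arbitrary equational structure, a notion made precise in §2.

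**Theorem A.** There is a functor X ↦ 𝒢_X from Nom to groupoids with the following properties.

1. There are equivalences Φ_X: Nom/X ≃ [𝒢_X, Nom], pseudonatural in X, under which ∇_f becomes precomposition with 𝒢_f.
2. *(Existence.)* Every equational structure on Nom, of any variance and any small arity, lifts pointwise to all the categories [𝒢_X, Nom]. Separated base change preserves the lifts. For monoidal structures, they are the lifts of [1].
3. *(Uniqueness.)* A ∇-indexed operation on the slices is determined by its component on Nom, up to a unique indexed isomorphism that is the identity on Nom. In particular, every monoidal structure on Nom extends to a ∇-indexed monoidal structure in exactly one way, up to a unique such isomorphism.

Dependent type theory interprets substitution by the ordinary pullback f\*. Its behaviour is quite different.

**Theorem B.** Let ⊗ be a monoidal closed structure on Nom.

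1. Suppose that some element of Y has nonempty support. If Nom/Y has any monoidal closed structure for which pullback Nom→Nom/Y is strong monoidal, then ⊗ is cartesian.
2. For f: Y→X, the functor f\* can be made strong monoidal between the lifts of ⊗ if and only if ⊗ is cartesian or supp f(y) = supp y for all y∈Y.

Next we let the atoms carry structure, as in [4]. Let G be a closed permutation group on a countably infinite set M, and let G_S be the pointwise stabiliser of S⊆M. The group is *oligomorphic* if it has finitely many orbits on each Mⁿ. It has *no algebraicity* if, for each finite S, all orbits of G_S on M∖S are infinite. Write **B**G for the category of finitely supported G-sets.

Say that 𝒟 *inherits all structure* from 𝒞 if every equational theory with a model on 𝒞 has a model on a category equivalent to 𝒟. No relation between the two models is required.

**Theorem C.** Let G be oligomorphic.

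1. A slice **B**G/X inherits all structure from **B**G if and only if it is equivalent to [𝒢, **B**G] for a groupoid 𝒢.
2. Suppose G has no algebraicity, and let M₁,…,M_k be its orbits on M. Then every slice inherits all structure if and only if G = Sym(M₁)×⋯×Sym(M_k).

So the lifting of all structure fails for ordered atoms, for random-graph atoms and for nested equivalence relations. For groups with algebraicity we prove only criterion (1).

Finally, [1] notes as a limitation that there are few examples of closed structures on Nom. It lists the cartesian product, the separated product and the substitution tensor of [3].

**Theorem D.** Nom has a proper class of symmetric monoidal closed structures whose lifts to Nom/X are pairwise monoidally inequivalent for every nonempty X, including X=1.

**Ideas taken from elsewhere.** The equivalence Φ_X for a single X builds on the familiar description of an orbit by a finite support and its symmetry group [5,6], and on the nominal families of [1]. The case Nom/𝔸 ≃ Nom is folklore. Handling mixed variance through groupoids of diagrams follows [7,8]. Lemma 3 is essentially due to Rubin [9]; we include a proof.

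## 2. Preliminaries

### Nominal sets

See [5] for the following facts. We let the full group Π = Sym(𝔸) act on nominal sets, which gives the same category as the usual definition. Every element x has a least finite support supp x, and πx depends only on the restriction of π to supp x. Equivariant maps do not increase supports. Nom is a Grothendieck topos whose colimits and finite limits are computed as in Set.

For an injection j: 𝔸→𝔸, put j·x = πx, where π is any permutation agreeing with j on supp x. This is an action of the monoid of injections. It commutes with equivariant maps, and j·(−) is a bijection onto the set of elements whose support lies in the image of j.

Let 𝔸⁽ⁿ⁾ be the set of n-tuples of distinct atoms. If s∈𝔸⁽ⁿ⁾ supports x∈X, there is a unique equivariant map p_s: 𝔸⁽ⁿ⁾→X with p_s(s)=x.

### Equational structure

For a small category J, let 𝒞⟨J⟩ be the groupoid of functors J→𝒞 and natural isomorphisms. An *operation* of type J→K on 𝒞 is a functor 𝒞⟨J⟩→𝒞⟨K⟩. Restriction along a functor K→J is an example.

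An *equational theory* is a set of typed operation symbols, with a set of equations between composites of symbols and restrictions. A *model*, or *equational structure*, interprets the symbols by operations satisfying the equations.

This covers all structures given by functors of any variance between diagram categories of 𝒞, natural or dinatural transformations, and equations:

* A functor is given by an operation on objects and one on arrows, with equations for sources, targets, identities and composites. In a contravariant variable, an isomorphism acts through its inverse.
* A transformation is an operation from objects to arrows. Invertibility is expressed by adding an inverse.
* To combine several outputs, for example to compose two arrows, add a symbol whose target shape is the colimit of the shapes involved, with equations prescribing its restrictions.

Examples include braided, skew, closed and duoidal structures, monads, adjunctions, and limits and colimits of given shapes. Structures consisting of functors, transformations and equations between transformations transport along equivalences in the usual way.

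**Lemma 1.** If 𝒢 is a groupoid, a model on 𝒞 gives a pointwise model on [𝒢,𝒞]. Precomposition with a functor of groupoids strictly preserves all its operations.

*Proof.* Since every morphism of 𝒢 is invertible, exchanging variables gives an isomorphism [𝒢,𝒞]⟨J⟩ ≅ [𝒢,𝒞⟨J⟩]. Interpret an operation t by postcomposition with t. This respects composites and restrictions, hence all equations, and it commutes with precomposition. ∎

## 3. Proof of Theorem A

### The decomposition

The objects of 𝒢_X are the elements of X. A morphism x→x′ is a bijection supp x→supp x′ that is the restriction of some π with πx=x′. For f: Y→X, the functor 𝒢_f sends y to f(y) and restricts a bijection on supp y to supp f(y).

Choose a bijection e_x: 𝔸→𝔸∖supp x for each x∈X. Let X//Π be the action groupoid, whose morphisms x→x′ are the permutations π with πx=x′. Define a functor, the identity on objects, by

X//Π → 𝒢_X × Π,  π ↦ (π|supp x, e_{x′}⁻¹ π e_x).  (1)

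It is an isomorphism. Indeed, the unique preimage of (h,g) is the permutation h ∪ e_{x′} g e_x⁻¹, which sends x to x′ because it restricts to h.

Taking fibres identifies Π-sets p: A→X with functors X//Π→Set. By (1), these are functors from 𝒢_X to Π-sets. The value at x is the fibre A_x, on which g∈Π now acts through id_{supp x} ∪ e_x g e_x⁻¹.

A set T supports a∈A_x for the new action exactly when supp x ∪ e_x(T) supports a in A. Thus the correspondence restricts to an equivalence

Φ_X: Nom/X ≃ [𝒢_X, Nom].

### Base change

Let f: Y→X and x=f(y). Define an injection of atoms by

k_y = id_{supp x} ∪ e_y e_x⁻¹.

Its image omits exactly supp y ∖ supp x, and it fixes supp x pointwise. Hence

A_x → (∇_f A)_y,  a ↦ (y, k_y·a)  (2)

is a bijection, natural in A.

Take h: y→y′ in 𝒢_Y and g∈Π. Let π_Y and π_X be the permutations corresponding under (1) to (h,g) and (𝒢_f h,g). Then

π_Y k_y = k_{y′} π_X,

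since both sides agree with h on supp x and send e_x(c) to e_{y′}(gc). So (2) is an isomorphism Φ_X(A)∘𝒢_f ≅ Φ_Y(∇_f A).

If z↦y↦x, the composite of the two injections fixes supp x and sends e_x(c) to e_z(c). It is therefore the injection for z↦x. For an identity map the injection is the identity. So the isomorphisms (2) are pseudonatural, which proves A(1).

### Existence

Lemma 1 now gives the lifts and their stability under ∇.

To compare with [1, §6], take their bijections δ_x to be our e_x. The fibres of the two tensor products then agree. Regard A and B as functors on 𝒢_X. For a nominal set Z, write g_Z for the action of g, viewed as a morphism from the g-conjugate of Z to Z.

In [1], a permutation π acts on the tensor product by (φ^A⊗φ^B)∘m_π. If π corresponds to (h,g), then in our coordinates their maps are

φ^A = A(h)∘g_{A(x)},  m_π = (g_{A(x)}⊗g_{B(x)})⁻¹ ∘ g_{A(x)⊗B(x)}.

The composite is (A(h)⊗B(h))∘g_{A(x)⊗B(x)}, which is the pointwise action. On their unit, π acts by g_I. Their associators and unitors are fibrewise. So the two lifts agree, which proves A(2).

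### Uniqueness

For a category 𝒞, let 𝒞^♯ be the indexed category X ↦ [𝒢_X,𝒞], and write f^♯ for precomposition with 𝒢_f. Its fibre at the terminal object 1 is 𝒞.

An *indexed functor* t: 𝒞^♯→𝒟^♯ consists of functors t_X and natural isomorphisms t_f: f^♯t_X ≅ t_Y f^♯, compatible with identities and composition. An *indexed transformation* is a family of natural transformations commuting with these isomorphisms. A functor F: 𝒞→𝒟 gives a pointwise indexed functor F^♯.

**Lemma 2.** Every indexed functor t is isomorphic to (t₁)^♯ by an indexed isomorphism that is the identity at 1. Every indexed transformation F^♯→F′^♯ is the pointwise extension of its component at 1.

*Proof.* Let A∈[𝒢_X,𝒞] and x∈X. Choose s∈P=𝔸⁽ⁿ⁾ supporting x, and write !: P→1. The groupoid 𝒢_P has exactly one morphism between any two objects. Hence there is a unique isomorphism

α^s: p_s^♯A → !^♯A(x)

whose component at s is the identity. Let Θ^s be the composite

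p_s^♯ t_X A → t_P p_s^♯ A → t_P !^♯A(x) → !^♯ t₁(A(x))

of t_{p_s}, t_P(α^s) and the inverse of t_!. Its component at s is an isomorphism

θ_{A,x}: (t_X A)(x) → t₁(A(x)),

natural in A. We check three properties.

*Independence of s.* Suppose s=q(s′) for a coordinate projection q. Then p_{s′}=p_s q and α^{s′}=q^♯α^s. The composition law for t and the naturality of t_q give Θ^{s′}=q^♯Θ^s. So s and s′ define the same θ. Any two choices are projections of a common tuple.

*Naturality in x.* Let h: x→x′ be the restriction of π, and use s′=πs for x′. Then p_{s′}=p_s and α^{s′}=!^♯A(h)∘α^s. Therefore Θ^{s′}=!^♯t₁(A(h))∘Θ^s. Naturality of Θ^s along s→s′ now gives

θ_{A,x′}∘(t_X A)(h) = t₁(A(h))∘θ_{A,x}.

*Compatibility with f: Y→X.* Use the same tuple s for y and f(y). The composition law for t gives θ_{A,f(y)} = θ_{f^♯A,y}∘(t_f)_y.

Thus θ is an indexed isomorphism. Taking the empty tuple shows that it is the identity at X=1.

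Now let m: F^♯→F′^♯ be indexed. Compatibility with p_s, naturality along α^s, and compatibility with ! give, in turn,

(m_{X,A})_x = (m_{P,p_s^♯A})_s = (m_{P,!^♯A(x)})_s = m_{1,A(x)}. ∎

The second assertion makes the isomorphism in the first unique. Taking 𝒞=Nom⟨J⟩ and 𝒟=Nom⟨K⟩, and using A(1), proves A(3) for operations.

An indexed monoidal structure consists of an indexed tensor and unit, with indexed associator and unitors. Apply Lemma 2 with 𝒞=Nomⁿ and 𝒟=Nom. The tensor and unit are uniquely identified with the pointwise ones. The associator and unitors then become indexed transformations between pointwise functors, so they are pointwise too. This completes the proof of Theorem A. ∎

In particular, ∇_f has both adjoints, given by Kan extension along 𝒢_f.

## 4. Proof of Theorem B

### Part 1

Let I be the unit of ⊗ and let ⊠ be the closed structure on Nom/Y. Fix y∈Y whose support T has size k≥1.

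**Step 1: I is terminal.** Let J be the unit of ⊠, and let 1 be the terminal object of Nom/Y. If J=J₁+J₂, then

1 ≅ J⊠1 ≅ (J₁⊠1)+(J₂⊠1).

So J₁⊠1 and J₂⊠1 are disjoint subobjects of Y. The morphism J_i ≅ J_i⊠J → J_i⊠1 shows that J_i lies over the i-th of them. Consequently each fibre of J meets at most one orbit of J.

Since J ≅ Y×I, the stabiliser of y has at most one orbit on I. If some element of I had nonempty support, it would have a translate whose support meets T and one whose support avoids T. The stabiliser of y preserves T, so these would lie in different orbits.

Thus Π acts trivially on I, and I has at most one element. It is nonempty because ∅⊗1=∅ and I⊗1≅1.

**Step 2: comparison with the product.** Both units are now terminal, so the unitors give natural maps

κ_{A,B}: A⊗B→A×B,  κ′_{Z,Z′}: Z⊠Z′→Z×_Y Z′.

The strong monoidal structure on pullback identifies Y×κ_{A,B} with κ′_{Y×A,Y×B}.

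Fix B. Call A∈Nom *good* if κ_{A,B} is bijective, and call Z∈Nom/Y *good* if κ′_{Z,Y×B} is bijective. We claim:

(∗) If A is a single orbit and O is any orbit of Y×A, then A is good if and only if O is good.

Indeed, −⊠(Y×B) preserves coproducts. So κ′_{O,Y×B} is the restriction of Y×κ_{A,B} to the preimage of O×B. Since O→A is surjective, all its fibres are singletons exactly when all fibres of κ_{A,B} are.

**Step 3: an induction.** Let A_m be the set of m-tuples of pairwise disjoint k-element subsets of 𝔸. It is a single orbit, and A₀=1 is good.

Choose (T₁,…,T_m)∈A_m disjoint from T. Since T=supp y depends equivariantly on y, the orbits of

(y,(T₁,…,T_m,T)) ∈ Y×A_{m+1}  and  (y,(T₁,…,T_m)) ∈ Y×A_m

are isomorphic over Y. By (∗), if A_m is good then so is A_{m+1}. Hence every A_m is good.

**Step 4: all objects are good.** The finite group H=(S_k)^m acts freely on P=𝔸^{(km)} by permuting coordinates within blocks, with quotient A_m. The map κ_{P,B} is H-equivariant, and its target is a free H-set. Since −⊗B preserves colimits, the induced map on H-orbits is the bijection κ_{A_m,B}. An equivariant map to a free H-set that is bijective on orbits is bijective. So P is good.

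Every nominal set is a quotient of a coproduct of objects 𝔸^{(km)}. Applying this also to the kernel pair presents it as a coequaliser of maps between such coproducts. Good objects are closed under colimits, so κ is always invertible.

Thus the unit is terminal and the canonical projections exhibit A⊗B as a product. That is, ⊗ is cartesian.

### Part 2

If f preserves supports, then f\*=∇_f and Theorem A applies. If ⊗ is cartesian, so are its lifts, and f\* preserves products.

Conversely, suppose f\* is strong monoidal, x=f(y), and k=|supp y∖supp x|≥1. Consider the strong monoidal composite

L: Nom → [𝒢_X,Nom] → [𝒢_Y,Nom] → Nom

of the constant-diagram functor, f\*, and evaluation at y.

The injection j=e_x⁻¹e_y omits exactly k atoms; list them as s∈𝔸^{(k)}. By (1), LB is the set B with g acting as jgj⁻¹, extended by the identity on the entries of s.

Choosing e_s=j, we see that L is also the pullback functor Nom→Nom/𝔸^{(k)}, followed by Φ and evaluation at s. These last two functors are equivalences. Transporting ⊗ along them gives a closed structure on Nom/𝔸^{(k)} for which pullback is strong monoidal. By Part 1, ⊗ is cartesian. ∎

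Closedness cannot be dropped, since every pullback functor preserves the coproduct monoidal structure.

## 5. Proof of Theorem C

For any topological group H, write **B**H for the category of H-sets with open stabilisers. Put ℰ=**B**G. If X is the disjoint union of orbits G/U_i, then ℰ/X ≃ ∏_i **B**U_i.

Since G is oligomorphic, each G_S with S finite has finitely many double cosets. We use three consequences:

* every open subgroup has finitely many overgroups;
* there are countably many open subgroups;
* an open subgroup that is normal in U has finite index in U.

### Part 1

Sufficiency is Lemma 1. For necessity we give a single theory that has a model on ℰ and forces the stated form.

**The theory.** Exhaust M by an increasing sequence of finite sets, with pointwise stabilisers G_n. Regard G also as a one-object category, so that [G,𝒞] consists of objects of 𝒞 with an *external* action of G by automorphisms. The theory requires the following of a category 𝒞.

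* **(T0)** Countable limits and colimits, and limits of the shapes G_n. Write ‖B‖ for the coequaliser of the two projections B×B⇉B.
* **(T1)** A functor Γ: 𝒞→𝒞 and a transformation ε: Γ→id, with Γε=εΓ invertible.
* **(T2)** For every countable diagram B, the map ε is invertible at lim ΓB.
* **(T3)** For every sequence (B_n), the canonical map ‖∏ΓB_n‖→∏‖ΓB_n‖ is invertible.
* **(T4)** Functors P: 𝒞→[G,𝒞] and Q: [G,𝒞]→𝒞, and a natural isomorphism QP≅id, such that ε is invertible at the underlying object of each PB.
* **(T5)** A natural map ι: PQZ→ΓZ in [G,𝒞], and a natural isomorphism of underlying objects PQZ ≅ colim_n (ΓZ)^{G_n} over ΓZ. Here (−)^{G_n} is the limit of the external G_n-action.

These data form an equational theory in the sense of §2, and they transport along equivalences.

**A model on ℰ.** Let ΓB be the set of G-fixed points of B, with ε the inclusion. Let PB be the underlying set of B, with trivial internal action and with the original action as external action. Let QZ be the set of externally finitely supported elements of ΓZ, made into an object of ℰ by the external action. Then (T3) is the axiom of countable choice, and the other conditions are immediate.

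Now suppose that 𝒟=∏_i **B**U_i has a model. Let 𝒟₀ be the full subcategory of objects at which ε is invertible.

**Recovering 𝒟 from 𝒟₀.** Let 𝒮 be the full subcategory of [G,𝒟₀] in which every element is fixed by some G_n under the external action.

Fixed-point objects and colimits in 𝒟 are computed on underlying sets. So (T5) says that ι identifies PQZ with the externally finitely supported part of ΓZ. By (T4), PB≅PQPB therefore lies in 𝒮. For Z∈𝒮 we have natural isomorphisms PQZ≅ΓZ≅Z. Together with QP≅id, this gives 𝒟≃𝒮.

**Identifying 𝒟₀.** By (T1), 𝒟₀ is coreflective, so it is closed under colimits. By (T2), it is closed under countable limits. It is also closed under subobjects, since each subobject is a pullback of 1→1+1.

Fix a factor **B**U. Let 𝓕 be the set of open subgroups W≤U for which U/W, placed in this factor, belongs to 𝒟₀. This set is countable, contains U, and is closed under conjugation and finite intersections.

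By (T2) and (T3), the product of all the U/W with W∈𝓕 is a nonempty object of 𝒟₀. Let N be the stabiliser of one of its elements. Then N∈𝓕, and every member of 𝓕 contains a conjugate of N.

For u∈U, it follows that N∩uNu⁻¹ contains a conjugate N′ of N. Conjugate subgroups have the same finite number of overgroups in U, so N′≤N forces N′=N. Thus N≤uNu⁻¹ for all u. Hence N is normal and F=U/N is finite.

Every member of 𝓕 contains N. Conversely, every F-set is a colimit of copies of U/N and so lies in 𝒟₀. Therefore 𝒟₀=∏_i [F_i,Set], and

𝒟 ≃ 𝒮 ≃ ∏_i [F_i,ℰ], with every F_i finite.  (3)

This proves Part 1.

### Part 2

Call N∈**B**H a *basis* if:

* **(a)** every element of every object is fixed by H_T for some finite T⊆N;
* **(b)** for every finite T⊆N, all H_T-orbits in N∖T are infinite.

Equivalences **B**H≃**B**H′ preserve bases. Condition (a) says that every single-orbit object receives a map from a nonempty subobject of some Nⁿ. Condition (b) says that, for every orbit O of (n+1)-tuples of distinct elements of N, no finite fibre power of the projection O→Nⁿ is covered by its diagonals. Both conditions are categorical.

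**Lemma 3.** Any two bases N, N′ of **B**H are isomorphic.

*Proof.* Write u≼v if u has finite orbit under the stabiliser H_v. This relation is transitive and H-invariant. By (b), its restriction to a basis is equality.

We claim that if a∈N and a≼(v₁,…,v_n), then a≼v_i for some i. Suppose not, and choose a finite T_i⊆N supporting v_i. Since the H_{v_i}-orbit of a is infinite, some h∈H_{v_i} has ha∉T_i. Then h⁻¹T_i supports v_i and omits a. The union of these sets supports the whole tuple and omits a, contradicting (b).

Given a∈N, condition (a) for N′ and the claim give b∈N′ with a≼b. Symmetrically, b≼a′ for some a′∈N. Then a≼a′, so a=a′. The same holds with N and N′ exchanged. Hence the relation "a≼b and b≼a" is an equivariant bijection. ∎

Assume that every slice inherits all structure, and let S⊆M be finite. Applying (3) to X=G/G_S gives

**B**G_S ≃ **B**(F×G)

with F finite. Since G has no algebraicity, M∖S is a basis of **B**G_S. Let N be its image, a basis of **B**(F×G).

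For b∈N, the finite set Fb is invariant under the stabiliser of b, because F is normal. By (b), Fb={b}. So F acts trivially on N, and by (a) it acts trivially on every object. Thus F=1.

Lemma 3 now gives N≅M. Consequently G_S has exactly k orbits on M∖S. Each M_i is infinite, so the k invariant sets M_i∖S are nonempty. Each is therefore a single G_S-orbit.

This holds for every finite S. By induction, every finite partial bijection preserving the M_i extends to an element of G. Since G is closed, G=∏Sym(M_i).

Conversely, for this group **B**G is the category of many-sorted nominal sets, which has least supports [5]. The construction of Φ_X in §3 applies verbatim, with the e_x chosen to preserve sorts. Lemma 1 finishes the proof. ∎

## 6. Proof of Theorem D

For a nonempty set K, define

A⊗_K B = {(a,b,c) : supp a ∩ supp b = ∅, c: supp a × supp b → K}.

Think of c as a colouring of pairs of atoms. Permutations act on a and b and transport c, so (a,b,c) has support supp a ∪ supp b. Morphisms act on a and b and restrict c to the resulting supports. This defines a bifunctor.

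**Monoidal structure.** Every bracketing of A₁⊗_K⋯⊗_K A_n is naturally identified with the same set. Its elements are tuples (a₁,…,a_n) with pairwise disjoint supports, together with a K-colouring of the unordered pairs of atoms taken from the supports of two different entries. Factors equal to 1 contribute nothing, and reordering the factors only reorders the entries. These identifications define associators, unitors and symmetries, and all coherence diagrams commute.

**Closedness.** By the adjoint functor theorem it suffices to show that −⊗_K B preserves colimits. It clearly preserves coproducts.

Let q: A→Q be the coequaliser of u,v: R⇉A. Let ∼ be the equivalence relation on A⊗_K B generated by u⊗_K B and v⊗_K B. We show that q⊗_K B is surjective and that its fibres are the ∼-classes.

Given (z,b,c₀), choose a with q(a)=z. After applying a permutation fixing supp z pointwise, we may assume that supp a avoids supp b. Extend c₀ arbitrarily. This proves surjectivity.

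Now let (a,b,c) and (a′,b,c′) have the same image (z,b,c₀). Suppose first that c and c′ agree wherever both are defined. Choose a finite zigzag from a to a′, witnessed by elements r_i∈R. Apply a permutation fixing supp a ∪ supp a′ pointwise so that all the supp r_i avoid supp b. Put

W = supp a ∪ supp a′ ∪ ⋃ supp r_i,

and extend c∪c′ to a colouring of W×supp b. Its restrictions lift the zigzag, so (a,b,c)∼(a′,b,c′).

In general, rename the atoms of supp a∖supp z to atoms outside supp a ∪ supp a′ ∪ supp b. This gives a″ with q(a″)=z, whose support meets both supp a and supp a′ exactly in supp z. Extend c₀ to a colouring c″ of supp a″×supp b. The previous case gives

(a,b,c) ∼ (a″,b,c″) ∼ (a′,b,c′).

So coequalisers are preserved and ⊗_K is closed.

**Inequivalence.** Let K be infinite and X nonempty. Consider the supremum of the number of orbits of Z⊗_K Z′, as Z and Z′ range over the single-orbit objects of Nom/X. It is invariant under monoidal equivalence.

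Single-orbit nominal sets are countable, so this supremum is at most |K|. Now take Z=Z′ in [𝒢_X,Nom] to be constant at 𝔸 on one component of 𝒢_X, and empty elsewhere. This is a single-orbit object. Since 𝔸⊗_K𝔸 ≅ 𝔸⁽²⁾×K, its tensor square has exactly |K| orbits.

The invariant therefore equals |K|. Different infinite cardinals give inequivalent structures on every Nom/X with X nonempty. ∎
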